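\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=2.2em}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bfseries Global Comparative Statics of Walrasian Equilibrium Prices:\\
A Sonnenschein--Mantel--Debreu Theorem\\ for Endowment Redistribution}
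\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose goods are gradually transferred among consumers while tastes and total resources stay
fixed. We determine what can happen to the set of equilibrium prices. For every number of
commodities $L\ge2$, we exhibit one linear transfer among $L+1$ consumers along which
\emph{every} smooth one-parameter family of excess demands is generated, up to scale and on any
compact price region, by suitable fixed smooth preferences. Under the usual boundary condition,
the economy has the prescribed equilibria and no others. The number $L+1$ is sharp. Every smooth
loop is generated by $2L+2$ consumers. With two or more parameters, a generic family of excess
demands cannot be generated by redistribution, yet its complete equilibrium correspondence can be
reproduced exactly. These results lead to characterizations. Along a path, we describe all compact
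sets that occur as graphs of equilibrium prices. For $d$-parameter families of regular economies,
an index formula in stable cohomotopy is necessary, and it is sufficient when $L\ge d+4$. It
implies a parity law for monodromy and excludes patterns of equilibria that the classical index
theorem allows.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose one consumer hands over part of an endowment to the others, a little at a time. Nobody's
tastes change, and total resources are the same at every stage. What does competitive theory
predict about the resulting movement of equilibrium prices? For a single economy, the
Sonnenschein--Mantel--Debreu theorem says that aggregate excess demand is essentially arbitrary.
Comparative statics, however, compares economies inhabited by the same consumers, and one profile
of preferences must account for all of them. We ask how much this requirement restricts the answer.

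Along a path, the only restriction is topological. Let $L$ be the number of commodities, and let
one consumer give $t$ units of every good to each of $L$ others, for $0\le t\le1$. Our main result
(Theorem~\ref{thm:path}) shows that, for every smooth family $Z(p,t)$ satisfying Walras' law, there
are fixed smooth preferences whose aggregate excess demand along this transfer is a constant
multiple of $Z$ on any given compact price region. If $Z$ satisfies the usual boundary condition,
the economy has exactly the equilibria of $Z$, among all positive prices and for every $t$. The
transfer is specified before $Z$ is chosen, so individual endowments may be regarded as observed.
No smaller number of smooth consumers suffices, whatever path is used. Closed paths are equally
unrestricted, with $2L+2$ consumers (Theorem~\ref{thm:loop}).

With several parameters, two properties that coincide along paths come apart:
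\[
\text{arbitrariness of excess demand},\qquad
\text{arbitrariness of equilibrium prices}.
\]
The first fails: a generic two-parameter family is not generated by any finite set of fixed
consumers, even locally. The second survives. Over any compact parameter manifold, the complete
equilibrium correspondence of a generic family, and of every regular family, is reproduced exactly
by redistribution among homothetic consumers (Theorem~\ref{thm:family}).

We can then say which equilibrium correspondences exist. Theorem~\ref{thm:graph} does so for
arbitrary compact sets along a path. For locally connected sets, the condition is just that the
graph connect the two ends, as Browder's theorem requires \cite{browder}.
Theorem~\ref{thm:index} treats families of regular economies. Dierker's formula, that the indices
sum to one \cite{dierker}, turns out to be only the first of the restrictions. It is replaced by an
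identity in stable cohomotopy, which is the only restriction when the number of goods exceeds the
number of parameters by at least four.

The realization problem goes back to Sonnenschein \cite{sonnenschein}, Mantel
\cite{mantel74,mantel76} and Debreu \cite{debreu74}. Mas-Colell \cite{mascolell77} added control of
the complete equilibrium set of one economy. Allen \cite{allen} studied local perturbations of
utilities, and Lehmann-Waffenschmidt \cite{lw} extended Mas-Colell's theorem to one-parameter
families. Both allow preferences to move. The closest work with fixed preferences is that of Loi
and Matta \cite{lm}, who stress the gap between pointwise and parametric realization. They realize
one particular loop, affine in two coefficients, with $2L+2$ consumers, and obtain a transposition
of two equilibria inside a compact price region. Their realization of general families varies
preferences, and they leave open the control of the complete equilibrium set. Here the same number
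of consumers realizes every smooth loop, with that control.

A second literature shows that fixed preferences do matter. Brown and Matzkin \cite{bm} derive
testable restrictions on finite data sets of prices and individual endowments. Chiappori, Ekeland,
K\"ubler and Polemarchakis \cite{cekp} derive differential restrictions on the equilibrium
manifold, and show that they disappear locally, for analytic data, when only aggregate endowments
are observed. Our equation \eqref{eq:Y} is a relative of the market-demand equation that Chiappori
and Ekeland \cite{ce} solve locally in the analytic category. We need smooth solutions on a whole
price region and along a whole path.

The proofs perturb a benchmark economy in which every price of a large region is an equilibrium,
an idea present in \cite{mantel76}. For paths, an algebraic side condition, in the manner of Nash
and Gromov \cite{gromov}, turns the linearized problem into an ordinary differential equation, and
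the Nash--Moser theorem applies. For several parameters, Malgrange's preparation theorem replaces
the family by one of finite rank with the same zeros. The barycentric endowment shares of \cite{lm}
then finish the construction. The cohomotopy index is due to Dold \cite{dold}, and the necessity of
the index formula is an instance of known topology (see also \cite{bg}). Our contribution there is
the converse for fixed-preference economies and the resulting economic restrictions.

The results concern smooth data. Excess demand is matched on compact price regions, whereas
equilibria are controlled everywhere. We do not claim that $2L+2$ is minimal for loops, and with
several parameters the number of consumers depends on the family. Outside the range $L\ge d+4$ we
do not prove that the index formula is sufficient.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:bench} builds the benchmark.
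Section~\ref{sec:path} treats paths and loops, Section~\ref{sec:sharp} proves sharpness, and
Section~\ref{sec:family} treats several parameters. Sections~\ref{sec:graph} and~\ref{sec:index}
contain the characterizations. Section~\ref{sec:economic} discusses implications and
Section~\ref{sec:conclusion} concludes. Two analytic arguments are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Let $L\ge2$ and $n=L-1$. Write $\one=(1,\dots,1)$, and $\e_1,\dots,\e_L$ for the unit vectors.
Prices lie in the open simplex $\Delta=\{p\gg0:\one\cdot p=1\}$, with barycentre $p^*=\one/L$. Its
tangent space is $H=\one^\perp$, and $\Pi$ is the orthogonal projection onto $H$. The parameter
space $B$ is a compact connected smooth manifold, possibly with boundary, of dimension $d$. Smooth
means $C^\infty$.

\begin{definition}[Redistribution family]
A \emph{smooth consumer} has a smooth utility $u$ on $\R^L_{++}$ such that $\nabla u\gg0$, $D^2u$
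is negative definite on $(\nabla u)^\perp$, and the upper contour sets are closed in $\R^L$. A
\emph{redistribution family} over $B$ consists of finitely many smooth consumers, independent of
$b\in B$, and smooth endowments $\omega_i\colon B\to\R^L_{++}$ with constant sum.
\end{definition}

A \emph{Walrasian field} is a smooth map $Z\colon\Delta\times B\to\R^L$ with $p\cdot Z(p,b)=0$. Its
\emph{reduced form} is $F=-\Pi Z$. Since $\Pi$ maps $p^\perp$ isomorphically onto $H$, every smooth
$H$-valued map is the reduced form of exactly one Walrasian field, and
\begin{equation}\label{eq:outward}
\one\cdot Z=L\,(p-p^*)\cdot F.
\end{equation}

\begin{definition}[Admissible fields and equilibrium graphs]
The field $Z$ is \emph{admissible} if $\one\cdot Z(p,b)>0$ for all $b$ and all $p$ outside some
compact subset of $\Delta$. Its \emph{equilibrium graph} is $E(Z)=\{(p,b):Z(p,b)=0\}$. It is
\emph{regular} if $D_pF$ is invertible on $E(Z)$, and the \emph{index} of an equilibrium is then
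$\sgn\det D_pF$.
\end{definition}

The excess demand of a redistribution family is bounded below, and its norm tends to infinity at
the boundary of $\Delta$, uniformly in $b$ (see \cite{mascolell85}). It is therefore admissible.

We shall specify consumers through indirect utility, written as a function of prices divided by
wealth. Put $G(q)=(q_1\cdots q_L)^{1/L}$. The following form of the standard duality is proved in
Appendix~\ref{app:dual}.

\begin{lemma}[From indirect utilities to consumers]\label{lem:dual}
Let $V\colon\R^L_{++}\to\R$ be smooth, with $\nabla V\ll0$ and $D^2V\succ0$, and suppose that
$V(q)+\frac12\log\bigl((\one\cdot q)G(q)\bigr)$ is bounded. Then there is a smooth consumer whose
demand at prices $p$ and wealth $w$ is
\[
x(p,w)=\frac{\nabla V(q)}{q\cdot\nabla V(q)},\qquad q=p/w.
\]
If $V(\lambda q)=V(q)-\log\lambda$ for all $\lambda>0$, the consumer is homothetic and
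$x(p,w)=-w\nabla V(p)$.
\end{lemma}

\section{A benchmark economy with a flat price region}\label{sec:bench}

We first construct an economy whose excess demand vanishes on a large price region and has a
definite sign outside it. Inside the region, an arbitrarily small perturbation determines the whole
equilibrium set. Outside, the sign keeps other equilibria from appearing.

For $0<\sigma<1/L$ let $P_\sigma=\{p\in\Delta:G(p)\ge\sigma\}$. These sets are compact and convex,
have smooth boundary, and exhaust $\Delta$ as $\sigma\to0$. Fix $\sigma$, and choose a smooth
concave function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, $\psi'>0$ on $[0,\sigma)$ and $\psi'=0$
on $[\sigma,\infty)$. Let
\[
a_i=\e_i+3\cdot\one\quad(1\le i\le L),\qquad \bar\omega=\sum_ia_i=(3L+1)\one .
\]
The $a_i$ form a basis of $\R^L$. Define
\[
g(q)=\log\Bigl[(\one\cdot q)\,\psi\Bigl(\frac{G(q)}{\one\cdot q}\Bigr)\Bigr],\qquad
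\varphi_i(q)=\frac12g(q)+\frac1{2L}\sum_{k=1}^L\log\bigl(q\cdot(a_i+a_k)\bigr),
\]
and $\varphi_0=\frac1L\sum_{i=1}^L\varphi_i$.

\begin{lemma}[The benchmark]\label{lem:bench}
\leavevmode
\begin{enumerate}
\item For $0\le i\le L$, the function $V=-\varphi_i$ satisfies Lemma~\ref{lem:dual} and defines a
homothetic consumer with demand $w\nabla\varphi_i(p)$.
\item The field $Z^0(p)=\sum_{i=1}^L(p\cdot a_i)\nabla\varphi_i(p)-\bar\omega$ vanishes on
$P_\sigma$, and $\one\cdot Z^0>0$ on $\Delta\setminus P_\sigma$.
\item On $P_\sigma$, and for $1\le i\le L$, one has $\nabla\varphi_i=\sum_kD_{ik}a_k$ with all
$D_{ik}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $(s,y)\mapsto s\psi(y/s)$ is concave and nondecreasing in $y$. Since $G$ is concave,
so is $g$. On $\Delta$,
\[
\nabla g(p)=(1-\kappa)\one+\frac\kappa L\,p^{-1},\qquad
\kappa=\frac{G(p)\psi'(G(p))}{\psi(G(p))}\in[0,1],
\]
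where $p^{-1}=(1/p_1,\dots,1/p_L)$. Moreover $\kappa=0$ exactly on $P_\sigma$. For fixed $i$, the
vectors $a_i+a_k$ are strictly positive and span $\R^L$. Hence $\nabla\varphi_i\gg0$ and
$D^2\varphi_i\prec0$. Both $g-\log G$ and $\log(q\cdot(a_i+a_k))-\log(\one\cdot q)$ are bounded,
and $\varphi_i(\lambda q)=\varphi_i(q)+\log\lambda$. These properties pass to the average
$\varphi_0$, which proves (a).

Put $m_i=p\cdot a_i$. Symmetrizing in $i$ and $k$ gives
\[
\sum_{i,k}m_i\frac{a_i+a_k}{m_i+m_k}=\frac12\sum_{i,k}(a_i+a_k)=L\bar\omega .
\]
Therefore $Z^0=\frac{3L+1}2(\nabla g-\one)=\frac{3L+1}2\,\kappa\,(p^{-1}/L-\one)$. As
$\sum_j1/p_j>L^2$ for $p\ne p^*$, (b) follows. On $P_\sigma$ we have
$\nabla g=\one=\sum_ka_k/(3L+1)$, and this gives (c).
\end{proof}

\section{Parametric realization along paths and loops}\label{sec:path}

We now introduce the transfer. There are $L+1$ consumers, with endowments
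\begin{equation}\label{eq:transfer}
\omega_0(t)=L(2-t)\one,\qquad \omega_i(t)=\e_i+(1+t)\one\quad(1\le i\le L),\qquad 0\le t\le1 .
\end{equation}
Their sum is $\bar\omega$. Consumer $i\ge1$ has wealth $w_i=p_i+1+t=p\cdot a_i-(2-t)$.

\subsection{Perturbing the benchmark}

With benchmark preferences the transfer has no aggregate effect, because the donor spends like the
average recipient. The recipients nevertheless trade in sufficiently different directions, and this
is what allows us to control the aggregate.

\begin{lemma}[A neutral transfer with independent trades]\label{lem:neutral}
Give consumer $i$ the indirect utility $-\varphi_i$, for $0\le i\le L$. Along
\eqref{eq:transfer}, aggregate excess demand equals $Z^0$ for every $t$. The individual excess
demands $z_1,\dots,z_L$ are affinely independent at every point of $P_\sigma\times[0,1]$.
\end{lemma}

\begin{proof}
The donor demands $(2-t)\sum_{i\ge1}\nabla\varphi_i$, so total demand is
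$\sum_{i\ge1}(p\cdot a_i)\nabla\varphi_i$. This proves the first claim. Next,
$z_i=w_i\nabla\varphi_i-a_i+(2-t)\one$. If $\sum c_i=0$ and $\sum c_iz_i=0$ at a point of
$P_\sigma\times[0,1]$, then $c_k=\sum_ic_iw_iD_{ik}$ for each $k$. Since $Z^0=0$ there,
$\sum_i(p\cdot a_i)D_{ik}=1$, and so $\sum_iw_iD_{ik}<1$. Taking $k$ with $|c_k|$ maximal forces
$c=0$.
\end{proof}

Let recipient $i$ have any indirect utility $V_i$, and write $v_i(p,t)=V_i(p/w_i)$ for the utility
reached along the transfer. Since $dw_i=\omega_i\cdot dp+dt$, Lemma~\ref{lem:dual} gives Roy's
identity in the form $dv_i=(\partial_tv_i)(dt-z_i\cdot dp)$. Thus
\begin{equation}\label{eq:Y}
\Pi z_i=y_i:=-\frac{\nabla_pv_i}{\partial_tv_i},\qquad
\Pi\sum_{i=1}^Lz_i=\mathcal Y(v):=\sum_{i=1}^Ly_i ,
\end{equation}
where $\nabla_p$ is the gradient along $\Delta$. Prescribing aggregate excess demand amounts to
solving a nonlinear system for $v=(v_1,\dots,v_L)$. The next lemma shows that small changes of the
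right side can always be accommodated.

\begin{lemma}[Solvability]\label{lem:nm}
Let $X=P_{\sigma''}\times[0,1]$ for some $\sigma''$. Suppose that $v^0\in C^\infty(X,\R^L)$
satisfies $\partial_tv^0_i>0$ and that its vectors $y_1,\dots,y_L$ are affinely independent
throughout $X$. For every $Y\in C^\infty(X,H)$ and all small $\eps$, there is $v^\eps$ with
$\mathcal Y(v^\eps)=\mathcal Y(v^0)+\eps Y$. Moreover $v^\eps\to v^0$ in $C^\infty(X,\R^L)$ as
$\eps\to0$.
\end{lemma}

The proof is in Appendix~\ref{app:nm}. Its central observation is short. A variation
$\delta v_i=(\partial_tv_i)f_i$ changes $\mathcal Y$, to first order, by
\begin{equation}\label{eq:lin}
-\nabla_p\sum_if_i-\sum_i\bigl(y_i\,\partial_tf_i-f_i\,\partial_ty_i\bigr).
\end{equation}
If we require $\sum_if_i=0$, all price derivatives of $f$ disappear. What remains is an ordinary
differential equation in $t$, and affine independence makes it nonsingular.

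We next turn these solutions into preferences defined on the whole orthant.

\begin{proposition}[One block of consumers]\label{prop:block}
For each $\sigma$ there is $\sigma'<\sigma$ with the following property. For every Walrasian field
$W$ over $[0,1]$ and all sufficiently small $\eps>0$, there are $L+1$ smooth consumers whose
aggregate excess demand $Z^\eps$ along \eqref{eq:transfer} satisfies, for all $t$,
\[
Z^\eps=Z^0+\eps W\quad\text{for }p\in P_{\sigma'},\qquad
\one\cdot Z^\eps>0\quad\text{for }p\notin P_{\sigma'} .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:neutral} and compactness, there is $\sigma''<\sigma$ such that the benchmark
vectors $y_i=\Pi z_i$ are affinely independent on $X=P_{\sigma''}\times[0,1]$. Fix
$\sigma'\in(\sigma'',\sigma)$. Apply Lemma~\ref{lem:nm} to $v^0_i=\log w_i-\varphi_i(p)$ and
$Y=\Pi W$.

Extend $v_i^\eps-v_i^0$ to $t\in[-\frac12,\frac32]$ by a continuous linear extension operator
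\cite{seeley}. Multiply it by a fixed cutoff equal to one on $P_{\sigma'}\times[0,1]$ and supported
in $\inte P_{\sigma''}\times(-\frac12,\frac32)$. The map $(p,t)\mapsto p/(p_i+1+t)$ is a
diffeomorphism from $\Delta\times(-1,\infty)$ onto an open subset of $\R^L_{++}$. It carries this
function to a function $h_i^\eps$ on $\R^L_{++}$, supported in a fixed compact set and tending to
zero in $C^2$. For small $\eps$, the function $V_i=-\varphi_i+h^\eps_i$ therefore satisfies
Lemma~\ref{lem:dual}. The donor keeps $V_0=-\varphi_0$.

On $P_{\sigma'}\times[0,1]$, formula \eqref{eq:Y} gives $\Pi Z^\eps=\Pi(Z^0+\eps W)$, and hence
$Z^\eps=Z^0+\eps W$. Outside $P_{\sigma''}$ we have $Z^\eps=Z^0$. On the compact set
$\{\sigma''\le G\le\sigma'\}$, the function $\one\cdot Z^0$ has a positive minimum and
$Z^\eps\to Z^0$ uniformly. This proves the inequality.
\end{proof}

\subsection{Main realization theorem}

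Because the benchmark vanishes on $P_\sigma$, the perturbation is the entire excess demand there.

\begin{theorem}[Exact realization along a fixed transfer]\label{thm:path}
Let $L\ge2$, let $Z$ be a Walrasian field over $[0,1]$, and let $K\subset\Delta$ be compact. There
are $\eps>0$ and $L+1$ smooth consumers, with preferences independent of $t$, such that along the
transfer \eqref{eq:transfer}:
\begin{enumerate}
\item aggregate excess demand equals $\eps Z$ on $K\times[0,1]$;
\item if $Z$ is admissible, the complete set of equilibrium prices at each $t$ is
$\{p\in\Delta:Z(p,t)=0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\sigma$ so that $K\subset P_\sigma$ and, in case (b), $\one\cdot Z>0$ outside $P_\sigma$.
Apply Proposition~\ref{prop:block} with $W=Z$. On $P_\sigma$ we have $Z^\eps=\eps Z$. In case (b),
both terms of $\one\cdot Z^0+\eps\,\one\cdot Z$ are positive on $P_{\sigma'}\setminus P_\sigma$, and
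$\one\cdot Z^\eps>0$ outside $P_{\sigma'}$. So there is no equilibrium outside $P_\sigma$.
\end{proof}

\begin{remark}[The scale factor]\label{rem:scale}
Dividing all endowments by $\eps$ and replacing each $u_i(x)$ by $u_i(\eps x)$ divides excess
demand by $\eps$. The field $Z$ itself is then realized. The factor $\eps$ appears only because the
size of the transfer was fixed in advance.
\end{remark}

A closed loop cannot be traced by one transfer that reverses direction, since the economy would
retrace its steps. Two transfers that are out of phase are enough.

\begin{theorem}[Exact realization of loops]\label{thm:loop}
Let $B=\R/2\pi\Z$ and $\alpha=\sqrt2\,\pi$. Take two groups of $L+1$ consumers, with the endowments
\eqref{eq:transfer} evaluated at
\[
t_1(\theta)=\tfrac12(1+\cos\theta)\quad\text{and}\quad
t_2(\theta)=\tfrac12\bigl(1+\cos(\theta-\alpha)\bigr),
\]
respectively. For every Walrasian field $Z$ over $B$ and every compact $K\subset\Delta$, there are
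fixed smooth preferences for these $2L+2$ consumers such that both conclusions of
Theorem~\ref{thm:path} hold over $B$.
\end{theorem}

\begin{proof}
Expand $Z(p,\theta)$ in a Fourier series in $\theta$. Its coefficients satisfy Walras' law. Together
with all their price derivatives, they decay faster than any power of the frequency $m$, uniformly
on compact price sets. Substitute
\[
\sin m\theta=\frac{\cos m(\theta-\alpha)-\cos m\alpha\,\cos m\theta}{\sin m\alpha}.
\]
Since $\sqrt2$ is a quadratic irrational, $|\sin m\alpha|\ge c/m$ for some $c>0$. Also
$\cos m\theta=T_m(\cos\theta)$, where the Chebyshev polynomial satisfies $|T_m^{(r)}|\le m^{2r}$ on
$[-1,1]$. The rearranged series therefore converge with all derivatives, and
\[
Z(p,\theta)=W_1(p,t_1(\theta))+W_2(p,t_2(\theta))
\]
for Walrasian fields $W_1,W_2$ over $[0,1]$. Choose $\sigma$ as before and apply
Proposition~\ref{prop:block} to each $W_j$ with the same $\eps$. Total excess demand is
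$2Z^0+\eps Z$ on $P_{\sigma'}$ and has positive coordinate sum elsewhere. We conclude as in
Theorem~\ref{thm:path}.
\end{proof}

\section{Why fewer consumers or more parameters fail}\label{sec:sharp}

Debreu's theorem uses $L$ consumers. Comparative statics needs exactly one more. With only $L$
consumers, an open set of equilibrium prices occupies an open piece of the Pareto frontier, and no
room is left for a transfer.

\begin{proposition}[$L$ consumers are not enough]\label{prop:lower}
Suppose a redistribution family over $[0,1]$ has $N\le L$ consumers and its equilibrium graph
contains $O\times[0,1]$, with $O\subset\Delta$ open and nonempty. Then its endowments are constant.
Consequently neither conclusion of Theorem~\ref{thm:path} holds for all $Z$ with $L$ or fewer
consumers, even if the endowment path may depend on $Z$.
\end{proposition}

\begin{proof}
For $p\in O$, let $\Psi_t(p)\in\R^{N-1}$ list the utilities of the first $N-1$ consumers at the
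equilibrium $(p,t)$. Suppose $\Psi_t(p)=\Psi_s(p')$. The two allocations are Pareto optimal for the
same total resources, so they also give the last consumer the same utility. By strict
quasiconcavity they coincide, and by smoothness $p=p'$.

In particular $\Psi_t$ is injective. By invariance of domain, $N=L$ and $\Psi_t$ is an open
embedding. Take closed balls $C'\subset\inte C$ in $O$. For $s$ near $t$, homotopy invariance of
the degree gives $\Psi_s(C)\supset\Psi_t(C')$. By the first paragraph, the equilibria $(p,s)$ and
$(p,t)$ then have the same allocation for every $p\in C'$. Thus
$p\cdot\omega_i(s)=p\cdot\omega_i(t)$ on $C'$, and $\omega_i(s)=\omega_i(t)$. So the endowments are
locally constant, hence constant.

For the last assertion take $F=\beta(p,t)(p-p^*)$. Here $\beta\ge0$ is smooth, vanishes on
$O\times[0,1]$, is positive near the boundary of $\Delta$, and has a zero set that varies with $t$.
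\end{proof}

The restriction to one parameter is also essential. Each consumer's demand depends on only $L$
variables, namely normalized prices and wealth. A two-parameter family depends on $L+1$. The
classical counting argument against superpositions turns this into an obstruction.

\begin{proposition}[Two parameters restrict excess demand]\label{prop:two}
Let $d\ge2$. A residual set of Walrasian fields over $B$, in the Whitney topology, agree with the
excess demand of no redistribution family on any nonempty open subset of $\Delta\times B$.
\end{proposition}

\begin{proof}
Fix the number $N$ of consumers and a chart of the interior of $B$. The $r$-jet at $(p,b)$ of the
reduced form of $\sum_i[x_i(p,p\cdot\omega_i(b))-\omega_i(b)]$ is a polynomial function of $p$, the
$r$-jets of the demands, and the $r$-jets of the endowments. The realizable jets thus lie in a
semialgebraic set of codimension at least
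\[
n\binom{r+n+d}{r}-NL\left[\binom{r+L}{r}+\binom{r+d}{r}\right].
\]
Since $n+d>\max(L,d)$, this exceeds $n+d$ for large $r$. By Thom's transversality theorem, the jet
of a generic field avoids this set at every point. Intersect over all $N$ and countably many charts.
\end{proof}

\section{From excess demand to equilibrium correspondences}\label{sec:family}

Proposition~\ref{prop:two} concerns the values of excess demand at nonequilibrium prices. We now
show that, for generic families, it imposes nothing on the equilibria.

\begin{definition}[Finite type]
An admissible field has \emph{finite type} if, at every $(p,b)\in E(Z)$, the components of
$F(\cdot,b)$ generate an ideal of finite codimension in the ring of smooth germs at $p$.
\end{definition}

Regular fields have finite type. So do generic admissible fields over any $B$, with all their
bifurcations, because infinite multiplicity is a condition of infinite codimension \cite{tougeron}.

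The first step changes the field by a term quadratic in the field itself. A small change of this
kind moves no equilibrium, and it can make the family finite-dimensional.

\begin{lemma}[Finite-rank replacement]\label{lem:rank}
Let $Z$ have finite type, and let $P=P_{\sigma'}$ contain all its equilibrium prices in its
interior. There are smooth $H$-valued maps $M_{jk}$ on $P\times B$, as small as we wish, such that
\[
\widetilde F=F-\sum_{j,k}M_{jk}F_jF_k
\]
is polynomial in $p$, of bounded degree, with coefficients smooth in $b$.
\end{lemma}

\begin{proof}
Let $\mathcal T_m$ be the polynomials in $p$ of degree at most $m$. For $b\in B$, let $A_b$ be the
direct sum, over the zeros of $F(\cdot,b)$, of the rings of germs modulo the products
$F_jF_k(\cdot,b)$. By finite type, each of these ideals contains a power of the maximal ideal. The
zeros are therefore isolated and finite in number, and $A_b$ is finite-dimensional and spanned by
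polynomials.

Suppose $\mathcal T_m$ spans $A_{b_0}$. We claim that every smooth function $h$ on $P\times B$ can
be written, for $b$ near $b_0$, as
\begin{equation}\label{eq:divide}
h=\tau+\sum_{j,k}\mu_{jk}F_jF_k,\qquad \tau(\cdot,b)\in\mathcal T_m,
\end{equation}
with $\tau$ and $\mu_{jk}$ smooth. Malgrange's preparation theorem \cite{malgrange} says that a
finitely generated module over the germs at $(p,b_0)$ is finitely generated over the germs at $b_0$,
provided its quotient by the maximal ideal of $b_0$ is finite-dimensional. Apply it to the germs
modulo $(F_jF_k)$ at each zero $(p,b_0)$. By Nakayama's lemma, $\mathcal T_m$ generates the direct
sum of these modules. This gives \eqref{eq:divide} near all the zeros, with a common $\tau$. At the
other points of $P\times\{b_0\}$ we can divide $h-\tau$ by $|F|^2$. A partition of unity in $p$
proves the claim. (If $b_0\in\partial B$, first extend the functions across the boundary.)

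Apply the claim to the finitely many monomials of degree $m+1$. For $b$ near $b_0$, each of them is
congruent in $A_b$ to an element of $\mathcal T_m$. By induction so is every polynomial, and
$\mathcal T_m$ spans $A_b$. By compactness one value of $m$ works for all $b$. A partition of unity
in $b$ now gives \eqref{eq:divide} on all of $P\times B$.

Thus $(\tau,\mu)\mapsto\tau+\sum\mu_{jk}F_jF_k$ is a continuous linear surjection of Fr\'echet
spaces onto $C^\infty(P\times B)$, and hence is open. Choose maps $F^\nu\to F$ in $C^\infty$ that
are polynomial in $p$ with coefficients smooth in $b$. By openness,
$F-F^\nu=\tau^\nu+\sum M^\nu_{jk}F_jF_k$ with $M^\nu\to0$. Take $\widetilde F=F^\nu+\tau^\nu$ for
large $\nu$.
\end{proof}

A finite-dimensional family is a mixture of finitely many static economies. The mixing weights can
be implemented as endowment shares, as in \cite{lm}.

\begin{theorem}[Exact realization of equilibrium correspondences]\label{thm:family}
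Let $L\ge2$, let $B$ have any dimension, and let $Z$ be an admissible field of finite type. There is
a redistribution family over $B$, with homothetic consumers, whose excess demand $\widehat Z$
satisfies:
\begin{enumerate}
\item $E(\widehat Z)=E(Z)$;
\item at every equilibrium, $\widehat Z$ and $Z$ have the same first derivatives in prices and
parameters.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\sigma$ so that $\one\cdot Z>0$ outside $\inte P_\sigma$, and take $P=P_{\sigma'}$ with
$\sigma'<\sigma$. In Lemma~\ref{lem:rank}, take the $M_{jk}$ so small that
$|\widetilde F-F|\le|F|/2$ on $P\times B$ and $(p-p^*)\cdot\widetilde F>0$ on
$(P\setminus\inte P_\sigma)\times B$. Then $\widetilde F$ has the same zeros as $F$, and the same
first derivatives at them.

The maps $\widetilde F(\cdot,b)$ form a compact subset of a finite-dimensional space of polynomial
maps. Enclose it in the interior of a simplex with vertices $F^\gamma$. Then
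$\widetilde F=\sum_\gamma s_\gamma(b)F^\gamma$, where the $s_\gamma$ are smooth, positive and sum to
one. Let $\chi\colon\Delta\to[0,1]$ be smooth, equal to one on $P_\sigma$ and supported in
$\inte P$. Let $W^\gamma$ be the Walrasian field with reduced form $\chi F^\gamma$, extended to
$\R^L_{++}$ with homogeneity of degree zero.

Write $W^\gamma=\sum_ic_{\gamma i}a_i$. As in Mantel's construction, differentiating Walras' law
$\sum_i(p\cdot a_i)c_{\gamma i}=0$ gives
\[
\sum_i(p\cdot a_i)\nabla c_{\gamma i}=-W^\gamma .
\]
The functions $c_{\gamma i}$ are homogeneous of degree zero and compactly supported on $\Delta$. For
small $\eps>0$, each $V_{\gamma i}=-\varphi_i+\eps c_{\gamma i}$ therefore satisfies
Lemma~\ref{lem:dual} and defines a homothetic consumer. Give this consumer the endowment
$s_\gamma(b)a_i/\eps$. Total resources are $\bar\omega/\eps$, and
\[
\widehat Z(p,b)=\frac{Z^0(p)}\eps+\sum_\gamma s_\gamma(b)W^\gamma(p).
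\]
On $P_\sigma$ its reduced form is $\widetilde F$. Outside $P_\sigma$, the first term has positive
coordinate sum and, by \eqref{eq:outward}, the second has nonnegative coordinate sum.
\end{proof}

\section{Equilibrium graphs along a transfer}\label{sec:graph}

Mas-Colell showed that any nonempty compact set of prices is the equilibrium set of some economy.
We can now give the counterpart for a redistribution, with no regularity assumed of the set.

Let $E\subset\Delta\times[0,1]$ be compact and let $U$ be its complement. For small $\sigma$, the
sphere $\partial P_\sigma\times\{0\}$ lies in $U$, and its class in $\widetilde H_{n-1}(U;\Z)$ does
not depend on $\sigma$. We call $E$ \emph{linked} if some homomorphism
$\widetilde H_{n-1}(U;\Z)\to\Z$ sends this class to $1$. With three goods, this says that a large
circle of prices winds once around $E$.

\begin{theorem}[Characterization of equilibrium graphs]\label{thm:graph}
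For $L\ge2$ and compact $E\subset\Delta\times[0,1]$, the following are equivalent:
\begin{enumerate}
\item $E$ is the equilibrium graph of some redistribution family;
\item $E$ is linked;
\item $E$ is the equilibrium graph of $L+1$ smooth consumers along the transfer
\eqref{eq:transfer}.
\end{enumerate}
Every compact set containing a path from $t=0$ to $t=1$ is linked. If $E$ is locally connected, the
three conditions hold exactly when some component of $E$ meets both $t=0$ and $t=1$.
\end{theorem}

\begin{proof}
Clearly (c) implies (a). Under (a), the map $F/|F|\colon U\to S^{n-1}$ has degree one on the sphere
by \eqref{eq:outward}, which gives (b).

Assume (b). There is a map $U\to S^{n-1}$ of degree one on the sphere. For $n=1$, take a locally
constant map, since the two points of the sphere lie in different components of $U$. For $n\ge2$,
the homomorphism comes from a class in $H^{n-1}(U;\Z)$. The $(n+1)$-manifold $U$ has no closed
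component, so it has the homotopy type of a complex of dimension at most $n$. By Hopf's theorem, the
class is induced by a map to $S^{n-1}$.

On $(\Delta\setminus\inte P_\sigma)\times[0,1]$ this map is homotopic to the radial one. By homotopy
extension and smoothing, we obtain a smooth $\xi\colon U\to H\setminus\{0\}$ equal to $p-p^*$ near
the boundary of $\Delta$. Let $(\rho_\nu)$ be a partition of unity on $U$ with compact supports. If
$\eps_\nu>0$ decreases fast enough, $F=\sum_\nu\eps_\nu\rho_\nu\xi$ converges with all derivatives
on $\Delta\times[0,1]$. It vanishes on $E$ and is a positive multiple of $\xi$ elsewhere. It is thus
the reduced form of an admissible field with graph $E$, and Theorem~\ref{thm:path} gives (c).

If $E$ contains a path from $t=0$ to $t=1$, prolong it by vertical rays to a proper line in
$\Delta\times\R\cong\R^{n+1}$. The linking number with this line is a homomorphism on
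$\widetilde H_{n-1}(U;\Z)$, equal to $\pm1$ on the sphere. The components of a compact locally
connected metric space are path connected, which gives sufficiency in the last assertion. For
necessity, note that under (a), $E$ is the fixed-point set of the maps
$p\mapsto\operatorname{proj}_{P_\sigma}(p-F(p,t))$ for small $\sigma$. Browder's theorem
\cite{browder} states that the fixed-point set of such a one-parameter family has a component
meeting both ends.
\end{proof}

\section{An index theorem for families of regular economies}\label{sec:index}

We turn to regular families over an arbitrary $B$. Their equilibrium graphs are finite coverings,
and we ask which coverings occur.

\subsection{The index of an equilibrium pattern}

\begin{definition}[Equilibrium pattern]
A \emph{pattern} $(E,J)$ consists of a compact smooth submanifold $E\subset\Delta\times B$, whose
projection $\pi\colon E\to B$ is a smooth covering, and a smooth map $J\colon E\to GL(H)$. Write
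$E_\pm$ for the parts where $\pm\det J>0$. The pattern of a regular admissible field is
$(E(Z),D_pF)$.
\end{definition}

Write $\pi^k_s$ for stable cohomotopy. A map of pairs $(Y,A)\to(H,H\setminus\{0\})$ has a class in
$\pi^n_s(Y,A)$. Take $\sigma$ small, and put $X=P_\sigma\times B$ and
$X_0=\partial P_\sigma\times B$. Let $N$ be the union of disjoint closed balls of a small radius,
taken in each fibre around the points of $E$, and let $N_0$ be the union of their boundary spheres.
On the ball around $(e,b)\in E$ put
\[
f(p,b)=J(e,b)(p-e).
\]
The \emph{index} $I(E,J)$ is the image of the class of $f$ under
\[
\pi^n_s(N,N_0)\cong\pi^n_s(X,X\setminus\inte N)\longrightarrow\pi^n_s(X,X_0)\cong\pi^0_s(B),
\]
where the last isomorphism sends the class of $p-p^*$ to $1$. This is Dold's index \cite{dold}. When
$B$ is a point, it is the usual sum of indices.

\begin{theorem}[The index formula and its converse]\label{thm:index}
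Let $(E,J)$ be a pattern over $B$.
\begin{enumerate}
\item If it is the pattern of a regular admissible field, then $I(E,J)=1$.
\item If $L\ge d+4$ and $I(E,J)=1$, it is the pattern of a redistribution family of regular
economies with homothetic consumers. In particular $E$ contains all their equilibria.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:outward}, the straight homotopy from $F$ to $p-p^*$ has no zero on $X_0$. So $F$
has class $1$. Moreover $F$ has no zero outside $\inte N$, and for small balls the straight homotopy
from $F$ to $f$ has no zero on $N_0$. So the class of $F$ is $I(E,J)$.

(b) Put $Y=X\setminus\inte N$ and $A=N_0\cup X_0$. Extend $f$ continuously to $X$, with $f=p-p^*$ on
$X_0$. Let $o\in\pi^n_s(Y,A)$ be the class of $f$ on $Y$. Up to sign, it is the coboundary of the
class of $f/|f|\colon A\to S^{n-1}$. Additivity of the index gives $1=I(E,J)+j(o)$, where
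\[
j\colon\pi^n_s(Y,A)\cong\pi^n_s(X,N\cup X_0)\longrightarrow\pi^n_s(X,X_0).
\]
By the exact sequence of the triple, the kernel of $j$ is a quotient of
$\pi^{n-1}_s(N)=\pi^{n-1}_s(E)$. This group vanishes because $\dim E=d<n-1$. Hence $o=0$, and
$f/|f|$ extends from $A$ to a map $Y\to\Omega^\infty\Sigma^\infty S^{n-1}$.

By Freudenthal's theorem, the inclusion $S^{n-1}\to\Omega^\infty\Sigma^\infty S^{n-1}$ is
$(2n-3)$-connected. The hypothesis $L\ge d+4$ says that $\dim Y=n+d\le2n-3$. The extension can
therefore be deformed into $S^{n-1}$ relative to $A$. Thus $f|_A$ extends to $Y$ without zeros.
Glue this extension to $f$ on $N$ and to $p-p^*$ outside $X$, and smooth it away from $E$ and from
the boundary of $\Delta$. The result is the reduced form of a regular admissible field with pattern
$(E,J)$. Apply Theorem~\ref{thm:family}.
\end{proof}

With three goods there is a simpler answer for prices and their indices, over every parameter space.

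\begin{proposition}[Three goods]\label{prop:three}
Let $L=3$, and let $E=E_+\sqcup E_-\subset\Delta\times B$ be a smooth finite covering of $B$, split
into two subcoverings. It is the equilibrium graph of a regular redistribution family, with index
$\pm1$ on $E_\pm$, if and only if $\deg E_+-\deg E_-=1$.
\end{proposition}

\begin{proof}
Necessity is Theorem~\ref{thm:index}(a) at one parameter value. Identify $H$ with $\C$. The map
$z(p)=(p-p^*)/G(p)$ is an orientation-preserving diffeomorphism $\Delta\to\C$. Put
\[
F(p,b)=\prod_{(e,b)\in E_+}\bigl(z(p)-z(e)\bigr)\prod_{(e,b)\in E_-}\overline{\bigl(z(p)-z(e)\bigr)} .
\]
Its zeros are regular and have the required indices. By the degree condition, $F/|F|$ is asymptotic
to $z/|z|$ near the boundary, so the field is admissible. Apply Theorem~\ref{thm:family}.
\end{proof}

\subsection{Restrictions beyond the sum of indices}

The formula $I(E,J)=1$ has consequences that can be checked directly. For $k\ge3$, each component
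of $GL_k(\R)$ has a unique connected double cover. Pulling it back by $J\oplus\mathrm{Id}$ defines a
real line bundle $\ell$ on $E$. We say that $J$ is \emph{twisted} along a loop in $E$ if $\ell$ is
nontrivial on it. Let $\mathcal V_\pm$ be the vector bundle on $B$ whose fibre at $b$ is the direct
sum of the lines $\ell_{(e,b)}$ with $(e,b)\in E_\pm$.

\begin{corollary}[Index formula for vector bundles]\label{cor:ko}
For every regular admissible field, $[\mathcal V_+]-[\mathcal V_-]=1$ in $KO(B)$.
\end{corollary}

\begin{proof}
Add trivial coordinates so that $n$ is a multiple of $8$. The class $I(E,J)$ is the composite of the
collapse map $B_+\wedge S^n\to(E\sqcup\{*\})\wedge S^n$ with the map $(e,x)\mapsto J(e)x$ to $S^n$.
Pull back the Bott class of $S^n$, which is represented by Clifford multiplication \cite{abs}. On
$E_+$, deform $J$ into $SO(n)$. A local lift to $\mathrm{Spin}(n)$ intertwines multiplication by $x$
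and by $Jx$, and is unique up to sign. The Bott class is therefore multiplied by $\ell$. On $E_-$,
an additional reflection multiplies it by $-\ell$. Finally, the collapse map is the transfer of the
covering, which acts on $KO$ as the direct image of vector bundles \cite{kp,adams}. Now use
Theorem~\ref{thm:index}(a).
\end{proof}

Taking ranks recovers Dierker's formula. The first Stiefel--Whitney class gives a law for loops.

\begin{corollary}[Parity law for monodromy]\label{cor:parity}
Along any loop of regular economies, the permutation of the complete equilibrium set is odd exactly
when $J$ is twisted along an odd number of the circles that form $E$. For $L\ge5$, a pattern over
the circle comes from a redistribution family if and only if it satisfies this law and its indices
sum to one.
\end{corollary}

\begin{proof}
A circle of $E$ of degree $k$ contributes a signed $k$-cycle to the holonomy of
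$\mathcal V_+\oplus\mathcal V_-$. Its determinant is $(-1)^{k-1}$ times the holonomy of $\ell$. By
Corollary~\ref{cor:ko}, the product of these determinants is $1$, which is the law. The converse
follows from Theorem~\ref{thm:index}(b), because $\pi^0_s(S^1)\to KO(S^1)\cong\Z\oplus\Z/2$ is an
isomorphism.
\end{proof}

On a loop, the law can always be met by twisting a Jacobian. Over larger parameter spaces this
freedom may be absent, and the covering itself is restricted.

\begin{corollary}[Forbidden equilibrium coverings]\label{cor:forbidden}
For no $L$ does a regular admissible field have either of the following equilibrium coverings,
although in both the indices sum to one.
\begin{enumerate}
\item $\pi_1(B)$ is the alternating group $A_4$. It permutes four equilibria of index $+1$ in the
natural way and fixes three of index $-1$.
\item $B$ is the lens space $S^5/(\Z/3)$. Three equilibria of index $+1$ are permuted cyclically and
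two of index $-1$ are fixed.
\end{enumerate}
\end{corollary}

\begin{proof}
The components of $E$ have fundamental group $A_4$, $\Z/3$ or the trivial group. None of these maps
onto $\Z/2$, so $\ell$ is trivial. Then $\mathcal V_-$ is trivial, and by Corollary~\ref{cor:ko} the
flat permutation bundle $\mathcal V_+$ is stably trivial.

In (a), $\mathcal V_+$ is the sum of a trivial line and the flat bundle of the tetrahedral
representation $A_4\to SO(3)$. Vanishing of $w_2$ would lift this representation to
$\mathrm{Spin}(3)$. That is impossible, since both lifts of a half-turn have order four. In (b), the
complexification of $\mathcal V_+$ has total Chern class $(1+y)(1+2y)=1+2y^2$, where $y$ generates
$H^2(B;\Z)=\Z/3$. But $y^2$ generates $H^4(B;\Z)=\Z/3$, so this class is nontrivial.
\end{proof}

In (a), $B$ may be a thickened two-dimensional complex. The obstruction thus appears as soon as
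the parameter space has two essential dimensions.

\section{Implications for comparative statics and selection}\label{sec:economic}

Theorem~\ref{thm:path} shows that fixed tastes and a known transfer do not by themselves predict a
price response. Even if equilibrium is unique and regular throughout, prices can follow any smooth
curve $c(t)$ in $\Delta$: take $F=\beta(p)(p-c(t))+(1-\beta(p))(p-p^*)$, where the cutoff $\beta$
equals one on a large $P_\sigma$ and has compact support. The restrictions of \cite{bm,cekp}
therefore draw their force from other variation in endowments than this transfer provides.

Because the whole field can be prescribed, stability can be prescribed as well. For $L\ge3$, write
$p-p^*=(z,\tau)\in\C\times\R^{L-3}$ in orthonormal coordinates. For small $\rho>0$ consider
\[
F(z,\tau;\theta)=\bigl(|z|^2z-\rho^2e^{i\theta}\bar z,\ \tau\bigr),
\]
the gradient of $\frac14|z|^4-\frac{\rho^2}2\operatorname{Re}(e^{-i\theta}z^2)+\frac12|\tau|^2$. This
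field is admissible. Its zeros are a nondegenerate saddle at the origin and two nondegenerate minima
at $z=\pm\rho e^{i\theta/2}$, $\tau=0$. By Theorem~\ref{thm:loop}, some loop of endowments among
$2L+2$ fixed consumers has exactly these three equilibria.

Every economy on this loop is regular. The two minima are asymptotically stable for the adjustment
$\dot p=\Pi Z$ at all times, and one circuit exchanges them. The exchange occurs in the complete
equilibrium set, and hence in the covering of regular economies defined by the natural projection
\cite{balasko}. This answers both questions on the complete equilibrium set raised in \cite{lm}.
The parity law is visible too: the Jacobian $-\rho^2e^{i\theta}\bar z$ of the saddle makes one full
turn, which compensates for the odd permutation.

The restrictions of Section~\ref{sec:index} use only the boundary condition, so they hold equally
when preferences vary. They may serve as checks on computation. If the equilibria tracked around a
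regular loop violate the parity law, some equilibrium has been missed, even when the indices sum
to one.

\section{Conclusion}\label{sec:conclusion}

The Sonnenschein--Mantel--Debreu theorem extends from one economy to a path of redistributions, at
the cost of exactly one more consumer. With several parameters, fixed preferences restrict excess
demand but, for families of finite type, place no further restriction on the equilibrium
correspondence. The restrictions that remain are topological: linking along a path, and the
cohomotopy index for regular families. The first is sufficient for every $L$, and the second
whenever $L\ge d+4$.

\appendix

\section{From indirect utilities to consumers}\label{app:dual}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
For $x\gg0$ define $u(x)=\min\{V(q):q\gg0,\ q\cdot x\le1\}$. The feasible set is bounded and
$V\to+\infty$ at the boundary of the orthant. So the minimum is attained, at a unique point $Q(x)$.
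The constraint binds because $V$ is decreasing. The conditions $\nabla V(q)=-\mu x$ and $q\cdot x=1$,
with $\mu>0$, characterize the minimizer. Hence $Q$ is inverse to the map
$q\mapsto\nabla V(q)/(q\cdot\nabla V(q))$. The bordered Hessian is invertible, so $Q$ is a
diffeomorphism of $\R^L_{++}$. Thus $u$ is smooth, and $\nabla u=\mu Q\gg0$.

If $q\cdot x\le1$, then $u(x)\le V(q)$, with equality exactly when $Q(x)=q$. This proves the demand
formula. The set $\{u\ge c\}$ is the intersection of the half-spaces $\{q\cdot x>1\}$ with $V(q)<c$,
so $u$ is quasiconcave. Consequently $D^2u$ is negative semidefinite on $Q^\perp$. Suppose
$h\in Q^\perp$ and $h^\top D^2u\,h=0$. Then $D^2u\,h$ is parallel to $Q$, and so $DQ\,h=cQ$ for some
$c$. Differentiating $Q\cdot x=1$ gives $c=0$, and therefore $h=0$.

Let $x^\nu\to x^*$ with $x^*_j=0$. Choose $q$ with $q\cdot x^*<1$. Then $u(x^\nu)\le V(q)$
eventually. We may increase $q_j$ freely, and $V(q)\to-\infty$ as we do so. Hence
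$u(x^\nu)\to-\infty$, and the upper contour sets are closed. Finally, if
$V(\lambda q)=V(q)-\log\lambda$, then $u(\lambda x)=u(x)+\log\lambda$ and $q\cdot\nabla V=-1$.
\end{proof}

\section{Analytic construction along a path}\label{app:nm}

We use two results from Hamilton's account of the Nash--Moser theorem \cite{hamilton}.
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=2.8em]
\item (Theorem II.3.1.1.) If a smooth tame family of linear isomorphisms has a continuous and tame
family of inverses, then the family of inverses is smooth tame.
\item (Theorem III.1.1.3.) Suppose a smooth tame map between tame Fr\'echet spaces has a derivative
with a smooth tame family of right inverses. Then it has a smooth tame local right inverse through
each point of its domain.
\end{enumerate}
The space $C^\infty(X)$, graded by the $C^r$ norms $\|\cdot\|_r$, is tame. Indeed, Seeley's extension
operator \cite{seeley}, applied in each factor of $X=P_{\sigma''}\times[0,1]$, makes it a tame direct
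summand of the smooth functions on a torus. In particular the usual interpolation inequalities
hold, and nonlinear differential operators are smooth tame maps.

\begin{proof}[Proof of Lemma~\ref{lem:nm}]
Let $\mathcal U\subset C^\infty(X,\R^L)$ be the open set on which all $\partial_tv_i>0$ and
$y_1,\dots,y_L$ are affinely independent. The operator $\mathcal Y\colon\mathcal U\to C^\infty(X,H)$
is smooth tame.

\emph{Linearization.} Drop the index $i$ and write $v_t=\partial_tv$. From $y=-\nabla_pv/v_t$ we get
\[
\delta y=-\frac{\nabla_p\delta v+y\,\partial_t\delta v}{v_t},\qquad
\partial_ty=-\frac{\nabla_pv_t+y\,v_{tt}}{v_t}.
\]
With $\delta v=v_tf$, these give $\delta y=-\nabla_pf-y\,\partial_tf+f\,\partial_ty$. Summing over
$i$ proves \eqref{eq:lin}.

\emph{Right inverse.} Restrict $f=(f_1,\dots,f_L)$ to take values in $H$, and put $Af=\sum_if_iy_i$.
Affine independence says exactly that $A(p,t)\colon H\to H$ is invertible. The equation
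$D\mathcal Y(v)\,\delta v=Y$ becomes
\begin{equation}\label{eq:ode}
\partial_tf=Cf+k,\qquad C=A^{-1}\partial_tA,\qquad k=-A^{-1}Y .
\end{equation}
We take the unique solution with $f(p,0)=0$.

\emph{Tame estimates.} Suppose $\|C\|_0$ stays bounded. Gronwall's inequality gives
$\|f\|_0\le c\|k\|_0$. For $r\ge1$, estimate the pure price derivatives of order $r$ by
differentiating \eqref{eq:ode} and applying Gronwall's inequality again. Read the derivatives that
involve $\partial_t$ directly from \eqref{eq:ode}. This yields
\[
\|f\|_r\le c_r\Bigl(\|k\|_r+\|f\|_{r-1}+\sum_{j=1}^r\|C\|_j\|f\|_{r-j}\Bigr).
\]
Induction on $r$, with the interpolation inequality
$\|C\|_j\|h\|_{r-j}\le c_r(\|C\|_r\|h\|_0+\|C\|_0\|h\|_r)$ for $h=k$ and $h=C$, gives
\[
\|f\|_r\le c_r\bigl(\|k\|_r+\|C\|_r\|k\|_0\bigr).
\]
A nonzero initial value is treated by subtracting its constant extension in $t$. The difference of
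two solutions solves an equation of the same form, so the solution also depends continuously on the
data. By (H1), the inverses of $f\mapsto(\partial_tf-Cf,\ f|_{t=0})$ form a smooth tame family.

Since $C$ and $k$ are smooth tame functions of $(v,Y)$, the map
$(v,Y)\mapsto\bigl((\partial_tv_i)f_i\bigr)_i$ is a smooth tame family of right inverses of
$D\mathcal Y$. By (H2), $\mathcal Y$ has a continuous right inverse near $\mathcal Y(v^0)$ that sends
this point to $v^0$. Evaluate it at $\mathcal Y(v^0)+\eps Y$.
\end{proof}

\end{document}
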